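\documentclass{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjTD}{Conjecture TD}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\dP}{\mathbb P}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}
\title{A short proof that the Tu--Deng Conjecture holds almost surely}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w(n)$ be the number of ones in the binary expansion of $n$, and let
$2^kP_{t,k}$ count the pairs $(a,b)$ of residues modulo $2^k-1$ with
$a+b\equiv t$ and $w(a)+w(b)<k$. Spiegelhofer and Wallner proved that
$1/2-\varepsilon<P_{t,k}<1/2$ for all but $O(2^k/k)$ values of $t$.

We give a short, self-contained proof of this theorem by switching on the
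digits of $a$ in random order. It shows that
$1/2-k^{-1/4}<P_{t,k}<1/2$ with at most $k^{2\sqrt k}$ exceptions.
\end{abstract}
\maketitle

\section{Introduction and results}
Write $w(n)$ for the Hamming weight of a nonnegative integer $n$ in base two.
In 2011, Tu and Deng~\cite{TD} proposed the following bound.

\begin{conjTD}
For $k\geq 2$ and $1\leq t\leq 2^k-2$, let
\[
S_{t,k}=\bigl\{(a,b)\in\{0,\ldots,2^k-2\}^2:
a+b\equiv t\bmod 2^k-1,\ w(a)+w(b)<k\bigr\}
\]
and $P_{t,k}=\abs{S_{t,k}}/2^k$. Then $P_{t,k}\leq 1/2$.
\end{conjTD}

They needed it to show that certain Boolean functions, designed for stream
ciphers, have optimal algebraic immunity. Early work treated special families
of $t$; see~\cite{CLS,FRCM}. In particular, Flori, Randriam, Cohen and
Mesnager~\cite{FRCM} restated the problem in terms of carries and found a
family with $P_{t,k}=1/2$.

Spiegelhofer and Wallner~\cite{SW} proved that
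$1/2-\varepsilon<P_{t,k}<1/2$ outside a set of $O(2^k/k)$ values of $t$.
Adapting the method of~\cite{DKS}, they expressed the second moment of
$t\mapsto P_{t,k}$ as a diagonal of a rational function in three variables,
and expanded it by a double contour integral and computer algebra. They also
showed that Conjecture~TD implies Cusick's conjecture, according to which
$w(n+t)\geq w(n)$ on a set of integers $n$ of density greater than $1/2$.

Both conjectures were settled in 2026. Cheng~\cite{Ch1} proved Cusick's
conjecture by counting deletions in languages of subsequences. Conjecture~TD
was proved by Liu, Luo and Xie~\cite{LLX}, by Cusick~\cite{Cu}, and by Yuan,
Hu, Zhang, Zhang and Wu~\cite{Y}. The first two of these proofs remove two
terms from a bivariate carry polynomial, divide by $X+Y-1$, and compare
coefficients of the quotient, using a language model in~\cite{LLX} and a
differential identity for matrix products in~\cite{Cu}. The third is described
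in~\cite{Ch2} as an integral argument based on pivotal groups. The cases of
equality were determined in~\cite{Y} and~\cite{Ch2}.

These upper bounds give one half of the theorem of Spiegelhofer and Wallner.
For the other half, one can combine them with the mean value of $P_{t,k}$,
which is $1/2-\Theta(k^{-1/2})$, but Markov's inequality then gives only
$O(2^k/\sqrt k)$ exceptions. We prove both halves from scratch, with a much
smaller exceptional set.

\begin{theorem}\label{thm:main}
Let $k\geq 2$. All but at most $k^{2\sqrt k}$ of the integers
$t\in\{1,\ldots,2^k-2\}$ satisfy
\[
\frac12-k^{-1/4}<P_{t,k}<\frac12.
\]
In particular, for every fixed $\varepsilon>0$ and $k\to\infty$,
\[
\bigl\lvert\bigl\{t\in\{1,\ldots,2^k-2\}:
P_{t,k}\notin(1/2-\varepsilon,1/2)\bigr\}\bigr\rvert=O\bigl(2^k/k\bigr),
\]
and the proportion of $t$ with $1/2-\varepsilon<P_{t,k}<1/2$ tends to $1$.
\end{theorem}

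The theorem follows from two estimates that hold for every
$t\in\{1,\ldots,2^k-2\}$. Arrange the $k$ binary digits of $t$ on a circle.
Let $z=k-w(t)$ be the number of zeros and $n$ the number of maximal blocks of
ones on this circle, so that $1\leq n\leq z<k$.

\begin{proposition}\label{prp:upper}
We have $P_{t,k}\leq 1/2$, and the inequality is strict if $z>\sqrt k$.
\end{proposition}

\begin{proposition}\label{prp:lower}
We have $P_{t,k}\geq 1/2-1/\sqrt{n+1}$.
\end{proposition}

The statement of Proposition~\ref{prp:upper} is known from the works above.
Proposition~\ref{prp:lower} is an explicit cyclic counterpart of
Spiegelhofer's lower bound~\cite{Sp} in Cusick's problem for integers with
many blocks.

Here is the idea. The number $P_{t,k}$ is the probability that a random $a$
produces fewer than $z$ carries. We switch the digits of $a$ from $0$ to $1$
at independent uniform times in $(0,1)$, so that carries appear and never
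disappear. Given the state just before the $z$-th carry appears and the digit
that causes it, the time at which this happens is an order statistic of at
most median rank. It therefore exceeds $1/2$ with probability at most $1/2$.
Moreover, the process visits at most one pattern of exactly $z$ carries. This
makes such patterns unlikely, and the lower bound follows by symmetry.

Several ingredients have earlier sources. The passage to carries goes back
to~\cite{FRCM}, and the positions singled out in Lemma~\ref{lem:cube} are the
``active'' positions of~\cite[Section~3]{LLX}. Monotone couplings and pivotal
coordinates are standard in percolation; see Russo~\cite{R}. We know~\cite{Y}
only through the account in~\cite{Ch2}. Since Section~\ref{sec:upper} also
groups configurations around a pivotal digit, it may well be an
integration-free form of their argument, and we claim no priority for that
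idea. Section~\ref{sec:lower} uses Lubell's chain argument~\cite{L}, in the
form that proves Bollob\'as's set-pair inequality~\cite{B}. Bounding point
probabilities by means of antichains is an idea of Erd\H os~\cite{E}. Our
contribution is to obtain the whole theorem from this one random process,
with no generating functions, matrices or moments.

From now on $k$ and $t$ are fixed and $N=2^k-1$. We identify an integer
$a=\sum_{0\leq j<k}a_j2^j$ in $\{0,\ldots,N\}$ with the word of its digits.
Indices are read modulo $k$, and words are partially ordered digit by digit.

\section{Proof of Proposition~\ref{prp:upper}}\label{sec:upper}
Given a word $a$, consider the following equations for a word
$c\in\{0,1\}^k$:
\begin{equation}\label{eqn:carry}
c_{j+1}=
\begin{cases}
\max(a_j,c_j)&\text{if }t_j=0,\\
\min(a_j,c_j)&\text{if }t_j=1
\end{cases}
\qquad(j\in\dZ/k\dZ).
\end{equation}
The $j$-th equation can be written in either of the forms
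\begin{align}
c_{j+1}&=c_j\ \text{ if }a_j=t_j,&
c_{j+1}&=a_j\ \text{ if }a_j\neq t_j;\label{eqn:form_a}\\
c_{j+1}&=a_j\ \text{ if }c_j=t_j,&
c_{j+1}&=c_j\ \text{ if }c_j\neq t_j.\label{eqn:form_c}
\end{align}
If $a\neq t$, then one of the equations~\eqref{eqn:form_a} prescribes a digit
of $c$, and the others determine the remaining digits in turn. So there is a
unique solution $C(a)$. If $a=t$, the solutions are the two constant words,
and we set $C(t)=0\cdots0$. We call the values of $C$ \emph{carry words}.

In both cases, $C(a)$ is obtained by starting from $c_0=0$,
applying~\eqref{eqn:carry} twice around the circle, and keeping the second
round. Hence \emph{$C$ is nondecreasing}. Also $C(0\cdots0)=0\cdots0$ and
$C(1\cdots1)=1\cdots1$.

\begin{lemma}\label{lem:count}
The number of words $a\in\{0,1\}^k$ with $w(C(a))<z$ is $\abs{S_{t,k}}$.
\end{lemma}
\begin{proof}
Let $c=C(a)$. By~\eqref{eqn:carry}, the numbers $b_j=t_j+2c_{j+1}-a_j-c_j$
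lie in $\{0,1\}$, so they form a word $b$. Summing with and without the
weights $2^j$ gives
\[
a+b=t+c_0N\qquad\text{and}\qquad w(a)+w(b)=w(t)+w(c).
\]
We have $b\neq N$: otherwise $a\equiv t\bmod N$, hence $a=t$, which gives
$b=0$. Thus $b$ is the least nonnegative residue of $t-a$ modulo $N$, and
$w(a)+w(b)<k$ if and only if $w(c)<z$. The word $a=N$ has weight $k$, so it
is counted on neither side.
\end{proof}

For a carry word $c$, put
\[
A_c=\{j:c_j=t_j,\ c_{j+1}=1\},\qquad B_c=\{j:c_j=t_j,\ c_{j+1}=0\}.
\]

\begin{lemma}\label{lem:cube}
Let $c\neq1\cdots1$ be a carry word.
\begin{enumerate}
\item[(i)] $C(a)=c$ if and only if $a_j=1$ for $j\in A_c$ and $a_j=0$ for
$j\in B_c$.
\item[(ii)] $\abs{B_c}-\abs{A_c}=z-w(c)$.
\item[(iii)] Let $C(a)=c$, $i\in B_c$ and $1\leq r\leq k$, and let $a'$ arise
from $a$ by switching $a_i$ to $1$. Then $w(C(a'))\geq w(c)+r$ if and only if
$a_j=t_j$ for $j=i+1,\ldots,i+r-1$.
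\end{enumerate}
\end{lemma}
\begin{proof}
(i) As $c\neq1\cdots1$, we have $C(a)=c$ exactly when~\eqref{eqn:form_c}
holds for all $j$. The equations with $c_j\neq t_j$ do not involve $a$, and
they hold because $c$ is a carry word. The others are the stated conditions.

(ii) The quantity $1-t_j+c_j-2c_{j+1}$ equals $1$ on $B_c$ and $-1$ on $A_c$.
It vanishes elsewhere, since there $c_{j+1}=c_j=1-t_j$. Now sum over $j$.

(iii) Let $c'=C(a')$ and $d_j=c'_j-c_j$. Since $a'_i=1$ and
$c'_i\geq c_i=t_i$, equation~\eqref{eqn:carry} gives $c'_{i+1}=1$, so
$d_{i+1}=1$. For $j\neq i$, equation~\eqref{eqn:form_a} gives $d_{j+1}=d_j$ if
$a_j=t_j$, and $d_{j+1}=0$ otherwise. So $d_{i+1},\ldots,d_{i+k}$ consists of
ones followed by zeros, and there are at least $r$ ones exactly under the
stated condition.
\end{proof}

Let $U_0,\ldots,U_{k-1}$ be independent and uniform on $(0,1)$. We discard the
null event that two of them coincide. For $0\leq p\leq1$, let $X(p)$ be the
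word whose $j$-th digit is $1$ if and only if $U_j\leq p$. The carry word
$C(X(p))$ increases from $0\cdots0$ to $1\cdots1$. Let $T$ be the first time
$p$ at which its weight is at least $z$. Since $X(1/2)$ is a uniformly random
word, Lemma~\ref{lem:count} gives
\begin{equation}\label{eqn:T}
P_{t,k}=\dP(T>1/2).
\end{equation}

Let $E_{c,i}$ be the event that $T=U_i$ and that the carry word just before
time $T$ is $c$. These events partition the probability space. Fix one of
positive probability. Then $r=z-w(c)\geq1$. Also $i\in B_c$ by
Lemma~\ref{lem:cube}(i), because the carry word changes at time $U_i$. Put
$I=\{i+1,\ldots,i+r-1\}$ and
\[
L=A_c\cup\{j\in I:t_j=1\},\qquad
R=\bigl(B_c\setminus\{i\}\bigr)\cup\{j\in I:t_j=0\}.
\]
Just before time $U_i$, the word $X(p)$ has its ones at the positions $j$ with
$U_j<U_i$. Parts (i) and (iii) of Lemma~\ref{lem:cube}, applied to this word,
show that
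\begin{equation}\label{eqn:E}
E_{c,i}=\{U_j<U_i\text{ for all }j\in L,\ \text{ and }\
U_j>U_i\text{ for all }j\in R\}.
\end{equation}
In particular, $L$, $\{i\}$ and $R$ are disjoint. By part (ii),
\begin{equation}\label{eqn:LR}
\abs L\leq\abs{A_c}+r-1=\abs{B_c}-1\leq\abs R,
\end{equation}
and the first inequality is strict if $t$ has a zero in $I$.

The event~\eqref{eqn:E} depends only on the relative order of the
$m=\abs L+\abs R+1$ variables occurring in it. It is therefore independent of
the number $Y$ of these variables that are at most $1/2$. On $E_{c,i}$, the
time $T$ is the $(\abs L+1)$-th smallest of them, so
\begin{equation}\label{eqn:median}
\dP(T>1/2\mid E_{c,i})=\dP(Y\leq\abs L)
=2^{-m}\sum_{s\leq\abs L}\binom ms\leq\frac12.
\end{equation}
The last step uses~\eqref{eqn:LR} and the symmetry of the binomial
coefficients, and it is strict if $\abs L<\abs R$. Averaging over $(c,i)$ and
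using~\eqref{eqn:T}, we get $P_{t,k}\leq1/2$.

Now let $z>\sqrt k$. Some zero of $t$, say at position $i$, is followed by
another at distance at most $k/z<z$. Take this $i$ and $c=0\cdots0$. Then $A_c$
is empty, $B_c$ is the set of zeros of $t$, and $r=z$, so~\eqref{eqn:E} holds
as before. Here $L$ consists of ones of $t$, and $R$ of the zeros other than
$i$. Hence $E_{c,i}$ has positive probability. As $t$ has a zero in $I$,
inequality~\eqref{eqn:median} is strict for this event, and
$P_{t,k}<1/2$.\qed

\begin{remark}
For $k=3$ and $t=1$, the partition consists of the four events $U_1<U_2$,
$U_0<U_2<U_1$, $U_2<U_0<U_1$ and $U_2<U_1<U_0$. On the first, $T$ is the
smaller of two variables; on the others it is the median of three. Thus
$P_{1,3}=\frac12\cdot\frac14+\frac12\cdot\frac12=\frac38$, in agreement with
$S_{1,3}=\{(0,1),(1,0),(4,4)\}$.
\end{remark}

\section{Proof of Proposition~\ref{prp:lower}}\label{sec:lower}
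Let $W=w(C(a))$ for a uniformly random word $a$. Complementing all digits of
$t$, $a$ and $c$ preserves~\eqref{eqn:carry}. If $W>z$, then $a\neq t$, so the
carry word of $N-a$ with respect to $N-t$ is the complement of $C(a)$. Its
weight is less than $k-z$, which is the number of zeros of $N-t$. By
Lemma~\ref{lem:count} and Proposition~\ref{prp:upper} for $N-t$, we get
$\dP(W>z)\leq P_{N-t,k}\leq1/2$. Therefore
\begin{equation}\label{eqn:atom}
P_{t,k}=\dP(W<z)\geq\frac12-\dP(W=z).
\end{equation}

Let $c$ be a carry word of weight $z$. By Lemma~\ref{lem:cube}, the sets $A_c$
and $B_c$ have the same size $m_c$, and $\dP(C(a)=c)=4^{-m_c}$. There are $n$
disjoint pairs $\{j,j+1\}$ with $t_j=0$ and $t_{j+1}=1$. Each of them meets
$A_c\cup B_c$, because either $c_j=0=t_j$, or $c_j=1$ and then
$c_{j+1}=1=t_{j+1}$. Hence $2m_c\geq n$.

Consider the event that every $U_j$ with $j\in A_c$ is smaller than every
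$U_j$ with $j\in B_c$. It has probability $\binom{2m_c}{m_c}^{-1}$. On this
event, Lemma~\ref{lem:cube}(i) gives $C(X(p))=c$ for $p=\max_{j\in A_c}U_j$.
A nondecreasing family of words contains at most one word of weight $z$, so
these events are disjoint for different $c$. Summing over the carry words of
weight $z$, we obtain
\[
\sum_c\binom{2m_c}{m_c}^{-1}\leq1.
\]
Finally,
\[
4^{-m}\binom{2m}m=\prod_{s=1}^m\frac{2s-1}{2s}
\leq\prod_{s=1}^m\sqrt{\frac{2s-1}{2s+1}}=\frac1{\sqrt{2m+1}},
\]
and consequently
\[
\dP(W=z)=\sum_c4^{-m_c}
\leq\frac1{\sqrt{n+1}}\sum_c\binom{2m_c}{m_c}^{-1}\leq\frac1{\sqrt{n+1}}.
\]
Together with~\eqref{eqn:atom}, this proves the proposition.\qed

\section{Proof of Theorem~\ref{thm:main}}
If $n>\sqrt k$, then also $z>\sqrt k$, and Propositions~\ref{prp:upper}
and~\ref{prp:lower} give $1/2-k^{-1/4}<P_{t,k}<1/2$.

A word with $1\leq n\leq\sqrt k$ is determined by the first and last positions
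of its blocks of ones. Repeating a block if necessary, we can record these as
a list of $\lfloor\sqrt k\rfloor$ pairs of positions. So there are at most
$k^{2\sqrt k}$ such words, which proves the first assertion. The others
follow, since $k^{-1/4}\leq\varepsilon$ for $k\geq\varepsilon^{-4}$ and
$k^{2\sqrt k}=2^{o(k)}$.\qed

\section{Conclusion}
Both sides of Theorem~\ref{thm:main} rest on the monotonicity of the carries
and on the identity $\abs{B_c}-\abs{A_c}=z-w(c)$. A carry word that is $r$
short of the threshold prescribes $r$ more zeros than ones in $a$. Reaching
the threshold in one step uses up one of these zeros and prescribes at most
$r-1$ further ones, so the ones never outnumber the zeros.

The bound $k^{2\sqrt k}$ is optimal up to the constant in the exponent. Indeed,
for $1\leq z\leq\sqrt k$, exactly $\frac kz\binom{k-z^2+z-1}{z-1}$ words $t$
with $z$ zeros satisfy $P_{t,k}=1/2$ (see~\cite{Ch2,Y}). For
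$z=\lfloor\sqrt k/2\rfloor$ and $k\geq16$, this number is at least
$k^{\sqrt k/4-1}$.

The moment computation in~\cite{SW} also gives information beyond the theorem
reproved here, namely an asymptotic formula for the standard deviation of
$t\mapsto P_{t,k}$, which is of order $1/k$. Our argument does not recover
that formula.

\begin{thebibliography}{99}

\bibitem{B}
B.~Bollob\'as, \emph{On generalized graphs},
Acta Math. Acad. Sci. Hungar. 16 (1965), 447--452.

\bibitem{Ch1}
K.~Cheng, \emph{A first-exit proof of Cusick's sum-of-digits conjecture},
arXiv:2606.23398, 2026.

\bibitem{Ch2}
K.~Cheng, \emph{Deficit bounds and equality cases in the Tu--Deng problem},
arXiv:2608.22451, 2026.

\bibitem{Cu}
T.~W.~Cusick, \emph{Proof of the Tu--Deng Conjecture},
arXiv:2608.14821, 2026.

\bibitem{CLS}
T.~W.~Cusick, Y.~Li and P.~St\u anic\u a,
\emph{On a combinatorial conjecture}, Integers 11 (2011), Paper A17.

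\bibitem{DKS}
M.~Drmota, M.~Kauers and L.~Spiegelhofer,
\emph{On a conjecture of Cusick concerning the sum of digits of $n$ and
$n+t$}, SIAM J. Discrete Math. 30 (2016), 621--649.

\bibitem{E}
P.~Erd\H os, \emph{On a lemma of Littlewood and Offord},
Bull. Amer. Math. Soc. 51 (1945), 898--902.

\bibitem{FRCM}
J.-P.~Flori, H.~Randriam, G.~Cohen and S.~Mesnager,
\emph{On a conjecture about binary strings distribution},
in Sequences and Their Applications -- SETA 2010,
Lecture Notes in Comput. Sci. 6338, Springer, 2010, 346--358.

\bibitem{LLX}
R.~Liu, H.~Luo and T.~Xie, \emph{A complete proof for Tu-Deng conjecture},
arXiv:2608.05187, 2026.

\bibitem{L}
D.~Lubell, \emph{A short proof of Sperner's lemma},
J. Combin. Theory 1 (1966), 299.

\bibitem{R}
L.~Russo, \emph{On the critical percolation probabilities},
Z. Wahrsch. Verw. Gebiete 56 (1981), 229--237.

\bibitem{Sp}
L.~Spiegelhofer,
\emph{A lower bound for Cusick's conjecture on the digits of $n+t$},
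Math. Proc. Cambridge Philos. Soc. 172 (2022), 139--161.

\bibitem{SW}
L.~Spiegelhofer and M.~Wallner,
\emph{The Tu--Deng Conjecture holds almost surely},
Electron. J. Combin. 26 (2019), Paper 1.28; arXiv:1707.07945.

\bibitem{TD}
Z.~Tu and Y.~Deng, \emph{A conjecture about binary strings and its
applications on constructing Boolean functions with optimal algebraic
immunity}, Des. Codes Cryptogr. 60 (2011), 1--14.

\bibitem{Y}
Yuan, Hu, Zhang, Zhang and Wu, a proof of the Tu--Deng conjecture and its
equality cases, 2026; cited after~\cite{Ch2}.

\end{thebibliography}
\end{document}
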